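\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newtheorem{claim}{Claim}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\Ss}{\mathcal S}

\title{A short construction of a large sequential group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Shibakov proved from $\diamondsuit$ that there is a sequential
non-Fr\'echet group whose countable sequential subgroups are closed and
discrete, and whose quotients of countable pseudocharacter are countable and
Fr\'echet. We give a short proof, based on a single rule for adding
convergent sequences. The group obtained is boolean and separable, and its
finite powers are sequential. Its sequential subgroups are closed, and the
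nondiscrete ones contain nonmetrizable compact sets. Moreover, its quotient
by any nondiscrete closed subgroup is Fr\'echet.
\end{abstract}

\section{Introduction}

First countable Hausdorff groups are metrizable. How much of this theorem of
Birkhoff and Kakutani survives for Fr\'echet or sequential groups depends on
set theory. Hru\v s\'ak and Ramos-Garc\'\i a \cite{HRG} showed that
consistently every countable Fr\'echet group is metrizable, and Hru\v s\'ak
and Shibakov \cite{HS} that consistently every countable sequential group is
metrizable or $k_\omega$.

The Fr\'echet property passes to subgroups, so results on countable
Fr\'echet groups apply to larger ones. Shibakov \cite[Example~2]{Sh} showed
that sequential groups admit no such reduction. Under $\diamondsuit$ he built
a sequential group whose failure to be Fr\'echet is visible neither in a
countable sequential subgroup nor in a quotient of countable pseudocharacter.
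His proof rests on three extension lemmas
\cite[Lemmas~5, 10 and~11]{Sh}. The first makes a sequence converge. The
other two deal with subgroups and with quotients, and both work in countable
quotients carrying auxiliary first countable topologies. The principle
$\diamondsuit$ is applied to a coding of bases of all the compact sets that
might arise.

We prove this theorem, together with the additional properties named in the
abstract of \cite{Sh}, by a shorter route. There are three main changes.
First, we arrange one property: \emph{a countable set without isolated points
that accumulates at $0$ contains a sequence converging to $0$}. For a coset,
this rules out unwanted sequential subgroups. For a union of cosets, it makes
quotients Fr\'echet. Second, each sequence we add carries in its span a copy
of Arens' space, given by a formula. To preserve these copies, later
sequences need only avoid countably many scattered sets, and the possibility
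of doing so is checked once, in the final topology. Third, a closed set is
mapped into itself by club many coordinate projections, so $\diamondsuit$ can
guess closed sets directly. No quotient occurs in the recursion, and the
structure theory of $k_\omega$ groups is not needed.

The framework is Shibakov's. From \cite{Sh} we take the underlying group, the
decreasing chain of $k_\omega$ topologies with neighborhoods preserved along
the way, the preservation of Arens spaces, and the idea of choosing points of
a set without isolated points outside scattered sets. Making a sparse
sequence converge goes back to the $T$-sequences of Protasov and Zelenyuk
\cite{PZ}. Independent sequences whose spans meet prescribed sets finitely,
their diagonal selection, and the even and odd parts of their spans are used
by Shakhmatov and Shibakov \cite{SS}, and the computation in
Claim~\ref{columns} is close to one in \cite{Sh2}. The set in
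Section~\ref{test} is a relative of van Douwen's \cite{vD}, which Banakh and
Zdomskyy \cite{BZ} transferred to groups. We use no result of these papers.

\section{Definitions and terminology}

For $\diamondsuit$, clubs and the $\Delta$-system lemma see \cite{Ku}. A
space is \emph{sequential} if every nonclosed set contains a sequence
converging to a point outside it. It is \emph{Fr\'echet} if every point in
the closure of a set is the limit of a sequence from that set. Closed
subspaces, topological sums and quotients of sequential spaces are
sequential, and so are all subspaces of Fr\'echet spaces. Sequential spaces
are countably tight: a point in the closure of a set is in the closure of a
countable subset. A Hausdorff space is \emph{determined} by a family $\K$ of
compact subsets if a set is closed whenever its intersection with each member
of $\K$ is closed.

A space is \emph{crowded} if it is nonempty and has no isolated points, and
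\emph{scattered} if it has no crowded subspace. Finite unions of scattered
sets are scattered. A nondiscrete group is crowded, and a discrete subgroup
of a Hausdorff group is closed.

All our groups are \emph{boolean}, that is, vector spaces over
$\mathbb F_2$. We write $\langle X\rangle$ for the span of $X$, and $kX$ for
the sum $X+\dots+X$ of $k$ copies of $X$. A group topology is not assumed to
be Hausdorff unless we say so. Quotients are taken by closed subgroups, so
$G/H$ has countable pseudocharacter exactly when $H$ is a $G_\delta$ in $G$.
A set $S\ni0$ is \emph{null} in a group topology if $S\setminus U$ is finite
for every neighborhood $U$ of $0$. In a Hausdorff group, an infinite null set
$S$ is the one-point compactification of the discrete space
$S\setminus\{0\}$. A \emph{seminorm} is a function $p\ge0$ with $p(0)=0$ and
$p(x+y)\le p(x)+p(y)$.

We quote three classical facts.
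\begin{itemize}
\item[(F1)] Every neighborhood of $0$ in a group topology contains
$\{x:p(x)<1\}$ for some continuous seminorm $p$
\cite[Theorem~3.3.9]{AT}.
\item[(F2)] If $X$ and $Y$ are the direct limits of increasing sequences of
compact Hausdorff spaces $X_m$ and $Y_m$, then $X\times Y$ is the direct
limit of the spaces $X_m\times Y_m$ \cite[Lemma~5.5]{MS}.
\item[(F3)] A finite product of one-point compactifications of discrete
spaces is Fr\'echet. Indeed, it embeds in a $\Sigma$-product of two-point
spaces, and such $\Sigma$-products are Fr\'echet \cite{No}.
\end{itemize}

Throughout, $E$ is the boolean group with basis $\{e_\xi:\xi<\omega_1\}$,
and
\[
A=\{0\}\cup\{e_\xi:\xi<\omega_1\},\qquad
E_\alpha=\langle e_\xi:\xi<\alpha\rangle,\qquad
T_\alpha=\langle e_\xi:\xi\ge\alpha\rangle .
\]
Let $\pi_\alpha$ be the projection of $E$ onto $E_\alpha$ with kernel
$T_\alpha$. It acts on each power $E^n$ coordinatewise.

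\begin{lemma}\label{tails}
Give $E$ a Hausdorff group topology in which $A$ is null.
\begin{itemize}
\item[\rm(a)] Every continuous seminorm vanishes on some $T_\beta$, and every
neighborhood of $0$ contains some $T_\beta$, where $\beta<\omega_1$.
\item[\rm(b)] Every uncountable closed subgroup $H$ contains the one-point
compactification of a discrete space of size $\omega_1$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) For each $m\ge1$, only finitely many $\xi$ have $p(e_\xi)\ge1/m$. Hence
$p(e_\xi)=0$ for all $\xi$ from some $\beta$ on. The second assertion follows
by (F1).

(b) By the $\Delta$-system lemma, $H$ contains distinct points $r+y_\xi$,
$\xi<\omega_1$, where the $y_\xi$ have pairwise disjoint supports of one size
$k\ge1$. For any neighborhood $V$ of $0$, all but finitely many $y_\xi$ lie
in $kV$. So $Y=\{0\}\cup\{y_\xi:\xi<\omega_1\}$ is null, and
$r+Y\subseteq H$ because $H$ is closed.
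\end{proof}

\section{Test spaces}\label{test}

Let $s_0,s_1,\dots$ be linearly independent points of $E$. Put
$S=\{0\}\cup\{s_n:n\in\omega\}$ and
\[
R_i=\{\,s_i+(s_j+s_{j+1}+\dots+s_{j+2i}):j>i\,\},\qquad
L=S\cup\bigcup_{i\in\omega}R_i .
\]
We call the sets $R_i$ the \emph{columns} of $L$. Each point of $R_i$ is a
sum of exactly $2i+2$ distinct terms of the sequence, so the columns are
disjoint from each other and from $S$. If $s_n\to0$, then $R_i$ is a sequence
converging to $s_i$. Under the hypothesis of the next lemma, $L$ is a copy of
Arens' space.

\begin{lemma}\label{arens}
Give $E$ a Hausdorff group topology determined by a family $\K$ of compact
sets. Suppose that $s_n\to0$ and that each $K\in\K$ meets only finitely many
columns of $L$.
\begin{itemize}
\item[\rm(a)] $L$ is closed and scattered.
\item[\rm(b)] If $H$ is a subgroup, $x\notin H$, and $s_n\in x+H$ for all
$n$, then $H$ is not sequential.
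\end{itemize}
\end{lemma}

\begin{proof}
Put $R=\bigcup_iR_i$.

(a) Let $Y\subseteq R$. Each $K\in\K$ meets $S\cup Y$ in the same set as it
meets one of the compact sets $S\cup\bigcup_{i<m}(Y\cap R_i)$. So $S\cup Y$
is closed. Thus $L$ is closed and every point of $R$ is isolated in $L$. As
$S$ is scattered, so is $L$.

(b) A sum of an even number of points of $x+H$ lies in $H$, so
$R\subseteq H$. Since $0\in\overline R\setminus R$, the set $R$ is not closed
in $H$. Suppose that a sequence in $R$ converges to a point $y\notin R$. Its
range is not closed, so it has infinite intersection with some $K\in\K$, and
hence with some column $R_i$. Then $y=s_i\notin H$. Thus no sequence in $R$
converges to a point of $H\setminus R$.
\end{proof}

The following is a special case of the known fact that perfect maps preserve
scatteredness.

\begin{lemma}\label{scattered}
In a Hausdorff boolean group, if $M$ is closed and scattered and $S$ is null,
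then $M+S$ is closed and scattered.
\end{lemma}

\begin{proof}
The set $M+S$ is closed because $S$ is compact. Suppose that
$Y\subseteq M+S$ is crowded. Pick $y\in Y\setminus M$ and an open $V\ni0$
with $(y+V+V)\cap M=\varnothing$. Then $y+V$ misses $M+V$. So the crowded set
$Y\cap(y+V)$ lies in $M+(S\setminus V)$, a finite union of translates of $M$.
This is impossible.
\end{proof}

\section{$k_\omega$ groups}

Call a countable family $\Ss$ of subsets of $E$ \emph{admissible} if
$A\in\Ss$ and any finitely many members of $\Ss$ are null in a common
Hausdorff group topology on $E$. The product topology of $2^{\omega_1}$ shows
that $\{A\}$ is admissible. Let $\K(\Ss)$ be the countable family of all sums
$N_1+\dots+N_k$, where $k\ge1$ and the $N_i\in\Ss$ need not be distinct. The
next lemma is folklore (compare \cite[Lemma~4]{Sh}).

\begin{lemma}\label{komega}
Let $\Ss$ be admissible. Among the group topologies on $E$ in which all
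members of $\Ss$ are null there is a finest one, $\tau(\Ss)$. It is
Hausdorff, it is determined by $\K(\Ss)$, and its finite powers are
sequential.
\end{lemma}

\begin{proof}
Give each $N\in\Ss$ the compact topology in which nonzero points are isolated
and neighborhoods of $0$ are cofinite. The sum map from
$N_1\times\dots\times N_k$ onto $K=N_1+\dots+N_k$ is continuous for every
group topology in which the $N_i$ are null. If that topology is Hausdorff,
the sum map is a quotient map. By admissibility, each $K\in\K(\Ss)$ therefore
has a well defined compact Hausdorff topology, inclusions between these
spaces are embeddings, and the additions $K\times K'\to K+K'$ are continuous.

The family $\K(\Ss)$ is countable and directed, and it covers $E$. Take a
cofinal chain $K_0\subseteq K_1\subseteq\cdots$ in it, and let $\tau(\Ss)$ be
the direct limit topology. By (F2), $E^n$ is the direct limit of the spaces
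$K_m^n$. For $n=2$ this shows that addition is continuous. Points are closed,
so $\tau(\Ss)$ is a Hausdorff group topology. It is determined by $\K(\Ss)$
and makes the members of $\Ss$ null. Any other group topology that makes them
null also makes each inclusion $K_m\to E$ continuous, and so is coarser.
Finally, each $K_m^n$ is a quotient of a space as in (F3). Hence $K_m^n$ is
sequential, and so is the direct limit $E^n$.
\end{proof}

\begin{lemma}\label{add}
Let $\Ss$ be admissible, and let $s_0,s_1,\dots$ be independent points whose
span has finite intersection with each member of $\K(\Ss)$. Put
$S=\{0\}\cup\{s_n:n\in\omega\}$. Then $\Ss\cup\{S\}$ is admissible.
\end{lemma}

\begin{proof}
The subgroups $D_m=\langle s_n:n\ge m\rangle$ are closed in $\tau(\Ss)$ by
Lemma~\ref{komega}. The sets $U+D_m$, where $U$ is a $\tau(\Ss)$-neighborhood
of $0$ and $m\in\omega$, form a base at $0$ of a group topology in which $S$
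and all members of $\Ss$ are null. These sets have intersection
$\bigcap_m\overline{D_m}=\bigcap_mD_m=\{0\}$, so the topology is Hausdorff.
\end{proof}

\section{Example}

\begin{example}[$\diamondsuit$]\label{main}
There is a separable Hausdorff boolean group $G$ with the following
properties.
\begin{itemize}
\item[\rm(a)] All finite powers of $G$ are sequential, and $G$ is not
Fr\'echet.
\item[\rm(b)] Every sequential subgroup of $G$ is closed. If it is countable,
it is discrete. If it is uncountable, it contains the one-point
compactification of a discrete space of size $\omega_1$.
\item[\rm(c)] $G/H$ is Fr\'echet for every nondiscrete closed subgroup $H$.
\item[\rm(d)] Every quotient of $G$ of countable pseudocharacter is countable
and Fr\'echet.
\end{itemize}
\end{example}

Since $\diamondsuit$ implies CH, we can list the countable subsets of $E$ as
$P_\alpha$, $\alpha<\omega_1$. The countable sets $\bigcup_{n\ge1}E_\alpha^n$
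form a continuous increasing chain with union $\bigcup_{n\ge1}E^n$. So
$\diamondsuit$ provides sets $Z_\alpha$, $\alpha<\omega_1$, such that for
every $n\ge1$ and $F\subseteq E^n$ we have $Z_\alpha=F\cap E_\alpha^n$ for
stationarily many $\alpha$.

By recursion on $\alpha<\omega_1$ we choose a seminorm $p_\alpha$, a point
$z_\alpha$, and countable sets $S_\alpha\subseteq L_\alpha$ in $E$, keeping
the family $\Ss_\alpha=\{A\}\cup\{S_\beta:\beta<\alpha\}$ admissible. At
stage $\alpha$ put $\tau_\alpha=\tau(\Ss_\alpha)$, $\K_\alpha=\K(\Ss_\alpha)$
and
\[
\M_\alpha=\K_\alpha\cup\{L_\beta+K:\beta<\alpha,\ K\in\K_\alpha\}.
\]
Then make three choices.
\begin{itemize}
\item[(1)] Suppose that $Z_\alpha$ is a nonempty subset of some $E^n$, and
that $\pi_\alpha^{-1}(Z_\alpha)$ is closed in $(E,\tau_\alpha)^n$ and omits
$0$. By (F1), choose a $\tau_\alpha$-continuous seminorm $p_\alpha$ such that
$\{x:p_\alpha(x)<1\}^n$ misses $\pi_\alpha^{-1}(Z_\alpha)$. In all other
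cases put $p_\alpha=0$.

\item[(2)] Choose $z_\alpha\notin P_\alpha$ with $p_\beta(z_\alpha)=0$ for
all $\beta\le\alpha$, taking $z_\alpha=0$ if $0\notin P_\alpha$. This is
possible because, by Lemma~\ref{tails}(a), these countably many seminorms
vanish on a common uncountable subgroup.

\item[(3)] Look for independent points $s_0,s_1,\dots$ of $z_\alpha+P_\alpha$
such that
\begin{itemize}
\item[(i)] $p_\beta(s_n)\to0$ for every $\beta\le\alpha$;
\item[(ii)] $\langle s_n:n\in\omega\rangle\cap M$ is finite for every
$M\in\M_\alpha$.
\end{itemize}
If there is such a sequence, choose one, and let $S_\alpha$ and $L_\alpha$ be
the sets $S$ and $L$ attached to it in Section~\ref{test}. Otherwise put
$S_\alpha=L_\alpha=\{0\}$, with no columns.
\end{itemize}
Admissibility is preserved at successor stages by (ii) and Lemma~\ref{add}.
It is preserved at limit stages because it concerns only finite subfamilies.

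Let $\tau$ be the group topology on $E$ generated by the seminorms
$p_\beta$, $\beta<\omega_1$, and put $\K=\bigcup_\alpha\K_\alpha$. The set
$A$ and all the sets $S_\alpha$ are null for each $p_\beta$. For $A$ and for
$\alpha<\beta$ this follows from the $\tau_\beta$-continuity of $p_\beta$,
and for $\alpha\ge\beta$ it follows from (i). So they are null in $\tau$, and
Lemma~\ref{komega} gives $\tau\subseteq\tau_\alpha$ for every $\alpha$.

\begin{claim}\label{guess}
If $F\subseteq E^n$ is closed in $(E,\tau_\alpha)^n$ for every $\alpha$, then
it is closed in $(E,\tau)^n$. Consequently $\tau$ is Hausdorff, it is
determined by $\K$, and its finite powers are sequential.
\end{claim}

\begin{proof}
By translation, it suffices to assume that $F\neq\varnothing$ and
$0\notin F$, and to find a neighborhood of $0$ in $(E,\tau)^n$ missing $F$.
Lemma~\ref{tails}(a), applied to $\tau_0$, gives for each
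$x\in E^n\setminus F$ an ordinal $\beta(x)<\omega_1$ such that
$x+T_{\beta(x)}^n$ misses $F$. For club many $\alpha$ we have
\[
\beta(x)\le\alpha\ \text{ for all }x\in E_\alpha^n\setminus F,
\qquad
S_\beta\subseteq E_\alpha\ \text{ for all }\beta<\alpha .
\]
Fix such an $\alpha$ with $Z_\alpha=F\cap E_\alpha^n$.

If $y\in F$, then $y\in\pi_\alpha(y)+T_\alpha^n$, so the first condition
forces $\pi_\alpha(y)\in F$. Hence $Z_\alpha\ne\varnothing$ and
\[
F\subseteq\pi_\alpha^{-1}(F)=\pi_\alpha^{-1}(Z_\alpha).
\]
By the second condition, $\pi_\alpha$ sends each point of each member of
$\Ss_\alpha$ to itself or to $0$. So the members of $\Ss_\alpha$ are null in
the group topology $\{\pi_\alpha^{-1}(U):U\in\tau_\alpha\}$, which is
therefore coarser than $\tau_\alpha$. That is, $\pi_\alpha$ is
$\tau_\alpha$-continuous. Thus $\pi_\alpha^{-1}(F)$ is closed in
$(E,\tau_\alpha)^n$, and it omits $0$. By (1), the neighborhood
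$\{x:p_\alpha(x)<1\}^n$ misses $F$.

For the consequences, use $\tau\subseteq\tau_\alpha$ and Lemma~\ref{komega}.
The following sets are closed for every $\tau_\alpha$, and hence for $\tau$:
singletons, sets whose intersections with the members of $\K$ are
$\tau$-closed, and sequentially closed subsets of $(E,\tau)^n$.
\end{proof}

From now on $E$ carries the topology $\tau$.

\begin{claim}\label{columns}
For each $\beta$, every $K\in\K$ meets only finitely many columns of
$L_\beta$.
\end{claim}

\begin{proof}
Fix $\beta$. We prove this for $K\in\K_\alpha$ by induction on
$\alpha>\beta$. Limit steps are trivial, so let $\alpha=\gamma+1$ with
$\gamma\ge\beta$. Then $K\subseteq K'+mS_\gamma$ for some $K'\in\K_\gamma$
and some $m$. Write each $x\in K\cap L_\beta$ as $x=u+d$ with $u\in K'$ and
$d\in mS_\gamma$.

If $\gamma=\beta$, then $u=x+d$ lies in $K'\cap\langle S_\beta\rangle$, which
is finite by (ii). So the number of terms of $S_\beta$ needed to express $x$
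is bounded independently of $x$, and only finitely many columns occur.

If $\gamma>\beta$, then $d=x+u$ lies in
$(L_\beta+K')\cap\langle S_\gamma\rangle$. This set is finite by (ii), so it
is contained in some $lA$. Hence
$K\cap L_\beta\subseteq K'+lA\in\K_\gamma$, and the inductive hypothesis
applies.
\end{proof}

By Claims \ref{guess} and~\ref{columns}, Lemma~\ref{arens} applies to every
sequence chosen in (3). In particular, each $L_\beta$ is closed and
scattered. Repeated use of Lemma~\ref{scattered}, starting from $\{0\}$ or
from $L_\beta$, shows that every member of every $\M_\alpha$ is scattered.

\begin{claim}\label{crowded}
If $P_\alpha$ is crowded and $0\in\overline{P_\alpha}$, then a sequence is
chosen in {\rm(3)} at stage $\alpha$.
\end{claim}

\begin{proof}
Write $\M_\alpha=\{M_i:i\in\omega\}$ and
$\alpha+1=\{\beta_i:i\in\omega\}$, allowing repetitions. Let
\[
U_n=\{x:p_{\beta_i}(x)<2^{-n}\text{ for all }i\le n\}.
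\]
This is an open neighborhood of $0$, and $z_\alpha+U_n=U_n$ by (2). So
$(z_\alpha+P_\alpha)\cap U_n=z_\alpha+(P_\alpha\cap U_n)$ is crowded, and is
not covered by finitely many scattered sets. We can therefore choose
recursively
\[
s_n\in\bigl((z_\alpha+P_\alpha)\cap U_n\bigr)\setminus
\bigcup_{i\le n}\bigl(M_i+\langle s_0,\dots,s_{n-1}\rangle\bigr).
\]
The $s_n$ are independent because $0\in M_0$, and (i) holds because
$s_n\in U_n$. A sum of distinct terms whose largest index is $n\ge i$ cannot
lie in $M_i$. Hence
$\langle s_n:n\in\omega\rangle\cap M_i\subseteq\langle s_0,\dots,s_{i-1}\rangle$,
which gives (ii).
\end{proof}

\begin{proof}[Proof of Example~\ref{main}]
Let $G$ be the closure of $E_\omega$ in $E$. It is separable, and its finite
powers are sequential by Claim~\ref{guess}.

\emph{A nonclosed subgroup $H$ of $E$ is not sequential.} Take a sequence in
$H$ converging to some $x\notin H$, and let $C$ be its span. The countable
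group $C$ is not closed, so it is crowded. Choose $\alpha$ with
$P_\alpha=x+C$. Then $0\in\overline{P_\alpha}\setminus P_\alpha$, so
$z_\alpha=0$. By Claim~\ref{crowded} a sequence is chosen at stage $\alpha$,
and its terms lie in $x+H$. Now apply Lemma~\ref{arens}(b).

\emph{A countable nondiscrete subgroup $C$ of $E$ is not closed.} Choose
$\alpha$ with $P_\alpha=C$. Claim~\ref{crowded} gives points
$s_n\in z_\alpha+C$ with $s_n\to0$. The points $z_\alpha+s_n$ of $C$ converge
to $z_\alpha\notin C$.

These two statements and Lemma~\ref{tails}(b) prove (b). The subgroup
$E_\omega$ is countable, and it is nondiscrete since $e_n\to0$. So it is not
sequential, and $G$ is not Fr\'echet. This proves (a). Since $G$ is closed
and nondiscrete, it is also uncountable.

For (c), let $H$ be a nondiscrete closed subgroup of $G$, and let
$q:G\to G/H$ be the quotient map. Being sequential, $H$ contains a nontrivial
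convergent sequence, whose span $C$ is countable and crowded. Let
$B\subseteq G/H$ and $0\in\overline B\setminus B$. As $q$ is open,
$0\in\overline{q^{-1}(B)}$. By countable tightness, $0\in\overline Y$ for
some countable $Y\subseteq q^{-1}(B)$. Choose $\alpha$ with $P_\alpha=Y+C$.
This set is a union of cosets of $C$, so it is crowded. It is contained in
$q^{-1}(B)$, so $0\in\overline{P_\alpha}\setminus P_\alpha$ and $z_\alpha=0$.
Claim~\ref{crowded} gives points $s_n\in q^{-1}(B)$ with $s_n\to0$. Then
$q(s_n)\in B$ and $q(s_n)\to0$. By homogeneity, $G/H$ is Fr\'echet.

For (d), let $H$ be a closed $G_\delta$ subgroup of $G$. By
Lemma~\ref{tails}(a), $H\supseteq G\cap T_\beta$ for some $\beta<\omega_1$.
Since $T_\beta$ has countable index in $E$, the quotient $G/H$ is countable.
As $G$ is uncountable, so is $H$. By Lemma~\ref{tails}(b), $H$ is not
discrete, and (c) shows that $G/H$ is Fr\'echet.
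\end{proof}

\begin{remark}
Properties (a)--(d) hold, by the same proof, for every nondiscrete closed
subgroup of $E$, including $E$ itself. Property (c) goes beyond the statement
in \cite{Sh}. Remark~3 of \cite{Sh} also announces, without proof, a
modification of sequential order $\omega+1$. We have not treated that
variant.
\end{remark}

Only Claim~\ref{guess} uses the guessing property of the sets $Z_\alpha$. We
do not know the answer to the following question.

\begin{question}
Does CH imply the existence of a group as in Example~\ref{main}?
\end{question}

\end{document}
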